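\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Rmk}[equation]{Remark}
\newtheorem*{Que*}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rd}{rd}

\begin{document}

\title[Cyclotomic Base Change and Theta Series]{Cyclotomic Base Change and the Reverse Minkowski Inequality for Theta Series of Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

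\begin{abstract}
The Gaussian mass of a Euclidean lattice is at least the reciprocal of the covolume of each of its sublattices. The reverse Minkowski theorem gives a converse, with a loss that has to be exponential in the rank. We prove that the loss becomes subexponential after base change to rings of cyclotomic integers, uniformly over all lattices of all ranks, if and only if the root discriminant of the field is small compared with its degree. In particular, these rings, scaled to covolume one, have Gaussian mass $e^{o(n)}$ in rank $n$. Finally we determine the exponential growth rate of the number of their elements of bounded trace norm.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $T$ be a Euclidean lattice of rank $n$, and put
\[\theta(T)=\sum_{v\in T}e^{-\pi|v|^2},\qquad d(T)=\max_{S\subset T}\log\frac{1}{\covol(S)},\]
where $S$ runs over the sublattices of all ranks, including $0$. The number $\theta(T)$ is the Gaussian mass of $T$. Its logarithm is the arithmetic analogue of the dimension of a space of sections (\cite{geer2000}, \cite{bost2020}), while $d(T)$ is the height of the canonical polygon of Stuhler \cite{stuhler1976} and Grayson \cite{grayson1984}. Poisson summation gives $\log\theta(T)\geq d(T)$. An inequality in the opposite direction is called a reverse Minkowski inequality.

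Several such inequalities are known. Regev and Stephens-Davidowitz \cite{regev2024} proved Dadush's reverse Minkowski conjecture, and their estimates give $\log\theta(T)\leq d(T)+O(n\log\log n)$. Letwin, Reis and Rothvoss \cite{letwin2026} recently obtained the reverse Minkowski theorem from strongly log-concave lifts of measures on tori, with universal constants. The error cannot be $o(n)$, since $d(\Z^n)=0$ and $\log\theta(\Z^n)=(0.0829\ldots)\,n$. Whether $\Z^n$ is the worst case was asked in \cite{regev2024} and is still open; see Kominers \cite{kominers2026} for unimodular lattices of rank at most $32$.

We do not answer that question. We ask instead whether the error can be removed by extending scalars to a ring of algebraic integers, in the spirit of the absolute Siegel lemma of Roy and Thunder \cite{roy1996}. To our knowledge, this has been open even for $T=\Z$. In that case it asks for rings of integers of degree $n$ whose Gaussian mass at covolume one is $e^{o(n)}$. Random lattices have this property by Siegel's theorem \cite{siegel1945}, and Gargava and Viazovska \cite{gargava2024} proved a mean value formula for random ideal lattices in cyclotomic fields. For an individual ring of integers, the usual tool is Banaszczyk's tail bound \cite{banaszczyk1993}, which loses a factor depending on the root discriminant. Since the Gaussian mass controls the flatness factor of \cite{ling2014}, a loss of this kind appears as a constant gap to capacity in algebraic wiretap codes \cite{luzzi2018}.

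Our first goal is to solve this problem. Let $\Lambda_m$ be the ring $\Z[\zeta_m]$ with its trace form, scaled to covolume one, and let $R_m=\sum_{p\mid m}\frac{\log p}{p-1}$. We prove in Theorem \ref{Main} that, for an absolute constant $\kappa$, every $m$, and every lattice $T$ of every rank $n$,
\[d(T)\ \leq\ \frac{\log\theta(T\otimes\Lambda_m)}{\varphi(m)}\ \leq\ d(T)+\kappa\,\frac{\log(R_m+2)}{R_m+2}\,n.\]
The rank of $T$ may be arbitrarily large compared with $\varphi(m)$. We know of no earlier proof, even by averaging, that there are auxiliary lattices with this uniform property. In Theorem \ref{Criterion} we show that the condition $R_m\to\infty$ is also necessary, and that it holds exactly when the root discriminant of $\Q(\zeta_m)$ is $o(\varphi(m))$.

The proof adds one prime at a time. The dual of $\Lambda_m$ is built from the root lattices $A_{p-1}$ by tensor products. Rescaling $A_{p-1}$ to covolume one raises the logarithm of the Gaussian mass by about $s\frac{\log p}{2p}$ per dimension, where $0<s<1$ is the normalized variance of the discrete Gaussian. Our main estimate (Proposition \ref{Key}) shows that the linear condition defining $A_{p-1}$ lowers it by about $\frac{\log p}{2p}$, provided that the covariance is bounded below and the theta series has no sharp bend at the given scale. Both provisos are then obtained by maximizing over stable lattices and over the scale simultaneously. The reduction to local maxima among stable lattices is due to Shapira and Weiss \cite{shapira2016} and was also used in \cite{regev2024}. The other ingredients are an inequality of Regev and Stephens-Davidowitz \cite{regev2017} and the classical relation between entropy and Fisher information along the heat flow \cite{stam1959}.

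Finally, we count the elements of $\Z[\zeta_m]$ of bounded trace norm, up to a factor $e^{o(\varphi(m))}$, when $R_m\to\infty$ (Theorem \ref{Counting}). The count agrees with the volume of the ball above an explicit radius and is exponentially larger below it.

The paper is arranged as follows. Section 1 fixes notation and states the results that we quote. In Section 2 we introduce the excess of a lattice and describe the stable lattices at which it is attained. Section 3 contains the estimate for a tensor product with one root lattice, and Section 4 iterates it. In Section 5 we pass to cyclotomic rings and prove the two main theorems. The last section treats the counting problem and ends with a question.

\section{Preliminaries}

\noindent
This section collects the standard facts on theta series and stable lattices that we need. Proofs may be found in \cite{regev2024} and \cite{bost2020}.

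A lattice $L$ is a discrete subgroup that spans a Euclidean space $L_\R$. Its dual is $L^*$, and the zero lattice has covolume $1$. A sublattice $S$ is primitive if $S=L\cap S_\R$; in that case $L/S$ is identified with the projection of $L$ orthogonal to $S$. Tensor products carry the product inner product, so that
\[\covol(L\otimes M)=\covol(L)^{\rk M}\covol(M)^{\rk L}.\]
If $S$ is primitive in $L$, then $S\otimes M$ is primitive in $L\otimes M$ with quotient $(L/S)\otimes M$. Inequalities between symmetric matrices refer to the positive semidefinite order.

For $y>0$ we write $\theta_L(y)=\sum_{v\in L}e^{-\pi y|v|^2}$, so that $\theta(L)=\theta_L(1)$. The function $\log\theta_L(y)$ is decreasing and convex in $y$. By Poisson summation,
\begin{equation}\label{Poisson}
\theta(L^*)=\covol(L)\,\theta(L),
\end{equation}
and in particular $\theta(L)\geq\covol(L)^{-1}$. For a primitive sublattice $S$ we have
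\begin{equation}\label{Exact}
\theta(L)\leq\theta(S)\,\theta(L/S).
\end{equation}
If $L$ has rank $n$ and covolume $1$, we define
\[h_L(x)=\frac1n\log\theta_L(e^x),\qquad x\in\R.\]
Then \eqref{Poisson} takes the form
\begin{equation}\label{Duality}
h_L(x)+\frac x2=h_{L^*}(-x).
\end{equation}
Since $h_L$ and $h_{L^*}$ are positive and decreasing, and agree at $0$, it follows that
\begin{equation}\label{All-Scales}
\max\left(0,-\frac x2\right)\leq h_L(x)\leq\max\left(0,-\frac x2\right)+h_L(0).
\end{equation}

A lattice is \emph{stable} if it has covolume $1$ and all of its sublattices have covolume at least $1$.

\begin{Prop}[\cite{stuhler1976}, \cite{grayson1984}; see {\cite[Section 2]{regev2024}}]\label{Stable}
(1) The stable lattices in $\R^n$ form a compact set, which is closed under duality.

(2) If $T$ lies on the boundary of this set in the space of lattices of covolume $1$, then $T$ has a primitive sublattice $S$ with $0<\rk S<n$ such that $S$ and $T/S$ are stable.

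(3) Every lattice $T$ has a filtration $0=S_0\subset S_1\subset\cdots\subset S_r=T$ by primitive sublattices such that $S_i/S_{i-1}=t_iT_i$, with $T_i$ stable and $0<t_1<\cdots<t_r$.
\end{Prop}

\begin{Thm}[{\cite[Theorem 2.1]{regev2017}}]\label{RSD}
Let $M$ be a lattice and put $\rho(z)=\sum_{v\in M}e^{-\pi|v+z|^2}$. Then for all $z,w\in M_\R$,
\[\rho(z)^2\rho(w)^2\leq\rho(0)^2\rho(z+w)\rho(z-w).\]
\end{Thm}

We call a lattice $C$ \emph{irreducible} if it has covolume $1$ and its isometry group acts absolutely irreducibly on $C_\R$. The lattices $\Z^k$ are irreducible, and so is a tensor product of irreducible lattices. For an integer $q\geq2$, let
\[A_{q-1}=\{a\in\Z^q\colon a_1+\cdots+a_q=0\},\qquad \ell_q=\frac{\log q}{q-1},\qquad \widehat A_{q-1}=e^{-\ell_q/2}A_{q-1}.\]
The covolume of $A_{q-1}$ is $\sqrt q$, and the symmetric group acts on it by the standard representation. Hence $\widehat A_{q-1}$ is irreducible.

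\section{Covariance and Extremal Stable Lattices}

\noindent
Here we bound the Gaussian mass in terms of a covariance matrix, and then apply the bound at a maximum over stable lattices.

Let $L$ be any lattice. Choose $v\in L$ with probability $e^{-\pi|v|^2}/\theta(L)$, and define
\[\Sigma_L=2\pi\,\E[vv^T],\qquad \chi_L(z)=\E\, e^{i\sqrt{2\pi}\langle v,z\rangle}.\]
For a symmetric matrix $A$ we have
\begin{equation}\label{Variation}
\frac{d}{dt}\Big|_{t=0}\log\theta(e^{tA/2}L)=-\frac12\tr(A\Sigma_L).
\end{equation}
Differentiating \eqref{Poisson} therefore gives $\Sigma_L+\Sigma_{L^*}=I$, and so $0<\Sigma_L<I$.

The function $\chi_L$ lives on the torus $X_L=L_\R/\sqrt{2\pi}L^*$, on which we use the Haar probability measure. By Poisson summation, the image in $X_L$ of a standard Gaussian vector has density $\theta(L)\chi_L$. Thus $0<\chi_L\leq1$, and
\[f_L=-\log\chi_L\]
is a smooth, even and nonnegative function with $f_L(0)=0$ and $\nabla^2f_L(0)=\Sigma_L$. The first inequality of the next lemma is from \cite{regev2017}.

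\begin{Lem}\label{Concavity}
Write $f=f_L$ and $\Sigma=\Sigma_L$. For every $z\in L_\R$,
\[\nabla^2f(z)\leq\Sigma,\qquad f(z)\leq\tfrac12z^T\Sigma z,\qquad \nabla f(z)^T\Sigma^{-1}\nabla f(z)\leq2f(z).\]
\end{Lem}
\begin{proof}
Theorem \ref{RSD} with $M=L^*$ says that $f(z+w)+f(z-w)\leq2f(z)+2f(w)$. Letting $w\to0$ gives the first inequality. By Taylor's formula,
\[0\leq f(z+w)\leq f(z)+\langle\nabla f(z),w\rangle+\tfrac12w^T\Sigma w.\]
The second inequality is the case $z=0$, and the third is the case $w=-\Sigma^{-1}\nabla f(z)$.
\end{proof}

The proof of the next lemma divides a Gaussian by its periodization. This is a log-concave lift of the kind studied in \cite{letwin2026}, and we claim no novelty for it.

\begin{Lem}\label{Determinant}
We have $\theta(L)\leq\det(I-\Sigma_L)^{-1/2}$ and $\theta(L^*)\leq\det(\Sigma_L)^{-1/2}$.
\end{Lem}
\begin{proof}
Let $\eta$ be a standard Gaussian vector. The reciprocal of its density on $X_L$ has expectation $1$. Together with Lemma \ref{Concavity}, this gives
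\[\theta(L)=\E\,e^{f_L(\eta)}\leq\E\,e^{\eta^T\Sigma_L\eta/2}=\det(I-\Sigma_L)^{-1/2}.\]
The second inequality is the first one for $L^*$.
\end{proof}

Fix a number $0<\varepsilon\leq1/e$ and a positive integer $N$. No estimate below will depend on $N$. We smooth the function $\max(0,-x/2)$ by setting
\[B(x)=\frac{\sqrt{x^2+\varepsilon^2}-x}{4}.\]
Then $B(0)=\varepsilon/4$, and
\begin{equation}\label{Barrier}
B>0,\qquad -\frac12<B'<0,\qquad 0<B''\leq\frac1{4\varepsilon},\qquad B(x)+\frac x2=B(-x).
\end{equation}

\begin{Def}
The \emph{excess} of an irreducible lattice $C$ is
\[c(C)=\sup\left\{h_{T\otimes C}(x)-B(x)\colon x\in\R,\ T\text{ stable},\ 1\leq\rk T\leq N\right\}.\]
\end{Def}

\begin{Prop}\label{Extremal}
Let $C$ be irreducible and $c=c(C)$. Then $0\leq c\leq\frac12\log2$. If $c>0$, the supremum is attained at a pair $(T,x)$ for which $L=e^{x/2}(T\otimes C)$ has $\Sigma_L=sI$, where
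\[s=-2B'(x),\qquad c\leq s\leq1-c,\qquad B(x)\leq\frac12\log\frac1c.\]
\end{Prop}
\begin{proof}
As $x\to+\infty$, the function $h_{T\otimes C}(x)$ decreases to $0$. The convergence is uniform in $T$ by Proposition \ref{Stable}(1) and Dini's theorem. By \eqref{Duality} and \eqref{Barrier},
\[h_{T\otimes C}(x)-B(x)=h_{T^*\otimes C^*}(-x)-B(-x).\]
So this difference tends to $0$ uniformly as $x\to\pm\infty$. Hence $c\geq0$, and the supremum is attained if $c>0$.

Assume $c>0$, and take a maximizing pair $(T,x)$ with $\rk T$ minimal. Suppose that $T$ has a sublattice $S$ as in Proposition \ref{Stable}(2). By \eqref{Exact}, $h_{T\otimes C}(x)$ is at most a weighted mean of $h_{S\otimes C}(x)$ and $h_{(T/S)\otimes C}(x)$. Then $(S,x)$ or $(T/S,x)$ is also a maximizing pair, contrary to minimality. It follows that $e^{tA/2}T$ is stable for every traceless symmetric $A$ and all small $t$. By \eqref{Variation},
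\[\tr\bigl((A\otimes I)\Sigma_L\bigr)=0.\]
On the other hand, $\Sigma_L$ commutes with $I\otimes\sigma$ for every isometry $\sigma$ of $C$. By Schur's lemma it has the form $\Sigma_0\otimes I$, and the last display shows that $\Sigma_0$ is a scalar $s$. The derivative of $h_{T\otimes C}$ at $x$ is $-s/2$, so $s=-2B'(x)$.

Now $h_{T\otimes C}(x)=B(x)+c$ and $h_{T^*\otimes C^*}(-x)=B(-x)+c$. Lemma \ref{Determinant} gives
\[1-s\leq e^{-2c-2B(x)},\qquad s\leq e^{-2c-2B(-x)}.\]
Adding these, we find $1\leq2e^{-2c}$, that is, $c\leq\frac12\log2$. Both $s$ and $1-s$ are at least $1-e^{-2c}\geq2c-2c^2\geq c$. Finally, $e^{-2B(x)}\geq1-s\geq c$.
\end{proof}

\section{Tensor Products with Root Lattices}

\noindent
In this section $L$ is an arbitrary lattice of rank $k$, and we abbreviate $\Sigma=\Sigma_L$, $\chi=\chi_L$ and $f=f_L$. We compare the Gaussian mass of $L\otimes A_{q-1}$ with that of $L^q$.

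The lattice $L\otimes A_{q-1}$ consists of the tuples $(v_1,\ldots,v_q)\in L^q$ with sum zero. By orthogonality of characters,
\begin{equation}\label{Integral}
\theta(L\otimes A_{q-1})=\theta(L)^q\,Z,\qquad Z=\int_{X_L}e^{-qf}.
\end{equation}
Let $\nu=Z^{-1}e^{-qf}$. It is a smooth positive probability density on $X_L$.

\begin{Lem}\label{Descent}
If $\Sigma_{L\otimes A_{q-1}}=sI$, then $\Sigma\geq\frac s2I$.
\end{Lem}
\begin{proof}
Choose $(v_1,\ldots,v_q)$ from the discrete Gaussian on $L\otimes A_{q-1}$. The projection of a standard basis vector of $\R^q$ to the span of $A_{q-1}$ has squared length $1-1/q$. Hence $2\pi\E[v_1v_1^T]=(1-1/q)sI$. Computing the same matrix as in \eqref{Integral}, we get
\[2\pi\E[v_1v_1^T]=\frac1Z\int_{X_L}(-\nabla^2\chi)\,\chi^{q-1}=\int_{X_L}\left(\nabla^2f-\nabla f\,\nabla f^T\right)\nu.\]
This is at most $\Sigma$ by Lemma \ref{Concavity}.
\end{proof}

For fixed $L$ and $q\to\infty$, Laplace's method shows that $Z$ has order $q^{-k/2}$. We need a bound of this strength when $q$ is fixed and $k$ is arbitrary.

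\begin{Prop}\label{Key}
Assume that $\Sigma\geq\delta I$ with $\delta>0$. Let $0<\tau<1$, put
\[Q=\frac{\delta\tau q}{2},\qquad D=\log\frac{\theta_L(1-\tau)\,\theta_L(1+\tau)}{\theta_L(1)^2},\]
and assume that $Q\geq1$. Then
\[\log\theta(L\otimes A_{q-1})\leq q\log\theta(L)-\frac k2\log Q+\frac{D}{\delta\tau}(\log Q+2).\]
\end{Prop}
\begin{proof}
Let $z\in X_L$ have density $\nu$, and let $\eta_t$ be an independent centered Gaussian vector with covariance $tI$. Denote by $\nu_t$ the density of $z+\eta_t$ on $X_L$. It satisfies $\nu_0=\nu$ and $\partial_t\nu_t=\frac12\Delta\nu_t$. Put $\psi_t=\nabla\log\nu_t$ and
\[H(t)=\int\nu_t\log\nu_t,\qquad J(t)=\int\psi_t\psi_t^T\,\nu_t,\qquad u(t)=\int f\,\nu_t.\]
By the definition of $\nu$,
\begin{equation}\label{Gibbs}
-\log Z=H(0)+q\,u(0).
\end{equation}
Jensen's inequality gives $H\geq0$, and integration by parts gives
\[H'=-\frac12\tr J,\qquad u'=\frac12\int(\Delta f)\,\nu_t=-\frac12\int\langle\nabla f,\psi_t\rangle\,\nu_t.\]
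Moreover $\psi_t(z+\eta_t)=-t^{-1}\E[\eta_t\mid z+\eta_t]$, so that $J(t)\leq t^{-1}I$.

Set $a=\frac12\tr\Sigma$ and $w(t)=a-u(t)/t$. We first claim that
\begin{equation}\label{Two-Sides}
-\frac{u(0)}{t}\leq w(t)\leq\frac D\tau\qquad\text{for }0<t\leq\tau.
\end{equation}
Lemma \ref{Concavity} gives $u'\leq a$, which proves the lower bound. For the upper bound, let $F(t)=\log\theta_L(1+t)$. For each fixed $z$, the mean of $\chi(z+\eta_t)$ over $\eta_t$ is
\[\frac1{\theta(L)}\sum_{v\in L}e^{-\pi(1+t)|v|^2}e^{i\sqrt{2\pi}\langle v,z\rangle}\leq e^{F(t)-F(0)}.\]
By Jensen's inequality, $u(t)\geq F(0)-F(t)$. The function $F$ is convex and $F'(0)=-a$. Therefore
\[a\leq\frac{F(-\tau)-F(0)}{\tau},\qquad \frac{u(t)}t\geq\frac{F(0)-F(t)}{t}\geq\frac{F(0)-F(\tau)}{\tau},\]
and \eqref{Two-Sides} follows by subtraction.

We next bound $J$ from below. By the last inequality of Lemma \ref{Concavity},
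\[0\leq\int\left|\Sigma^{1/2}\psi_t+t^{-1}\Sigma^{-1/2}\nabla f\right|^2\nu_t\leq\tr(\Sigma J)-\frac{4u'}{t}+\frac{2u}{t^2}.\]
Substituting $u=t(a-w)$ turns this into
\[\tr\bigl(\Sigma(t^{-1}I-J)\bigr)\leq4w'+\frac{2w}{t}.\]
Since $t^{-1}I-J\geq0$ and $\Sigma\geq\delta I$, we conclude that
\[\tr J(t)\geq\frac kt-\frac1\delta\left(4w'(t)+\frac{2w(t)}t\right).\]

Integrate this from $t_0=\tau/Q=2/(\delta q)$ to $\tau$. Using $H(t_0)\leq H(0)$, $H(\tau)\geq0$ and \eqref{Two-Sides}, we obtain
\begin{align*}
H(0)\geq\frac12\int_{t_0}^\tau\tr J(t)\,dt
&\geq\frac k2\log Q-\frac2\delta\left(\frac D\tau+\frac{u(0)}{t_0}\right)-\frac{D}{\delta\tau}\log Q\\
&=\frac k2\log Q-\frac D{\delta\tau}(\log Q+2)-q\,u(0).
\end{align*}
The term $q\,u(0)$ cancels in \eqref{Gibbs}, and \eqref{Integral} gives the proposition.
\end{proof}

\section{Contraction of the Excess}

\noindent
We now combine the two preceding sections. Each root lattice of large rank shrinks the excess by a definite factor, until the excess falls below $\varepsilon$.

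\begin{Prop}\label{Contraction}
Let $C$ be irreducible, let $q$ be an integer with
\begin{equation}\label{Large}
\log q\geq\frac{50}{\varepsilon}\log\frac1\varepsilon,
\end{equation}
and let $C'=C\otimes\widehat A_{q-1}$. Then
\[c(C')\leq\max\left(\varepsilon,\ \frac{c(C)}{1+\ell_q/8}\right).\]
\end{Prop}
\begin{proof}
Write $c=c(C)$, $c'=c(C')$ and $\ell=\ell_q$, and assume that $c'\geq\varepsilon$. Let $T$, $x$ and $s$ be given by Proposition \ref{Extremal} for $C'$. Put
\[x'=x-\ell,\qquad L=e^{x'/2}(T\otimes C),\qquad k=\rk L.\]
Then $L\otimes A_{q-1}=e^{x/2}(T\otimes C')$. Since $s\geq c'\geq\varepsilon$, Lemma \ref{Descent} allows us to apply Proposition \ref{Key} with
\[\delta=\frac\varepsilon2,\qquad\tau=\frac{\varepsilon^3}{24},\qquad Q=\frac{\varepsilon^4q}{96}.\]
Note that \eqref{Large} gives $q\geq\varepsilon^{-135}\geq e^{135}$, so $4\leq Q\leq q$.

To estimate $D$, let
\[g=B(x')+c-h_{T\otimes C}(x'),\qquad b(y)=B(x'+\log y).\]
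By the definition of $c$, we have $g\geq0$ and $k^{-1}\log\theta_L(y)\leq b(y)+c$ for all $y>0$. For $y\geq\frac12$, \eqref{Barrier} gives $b''(y)\leq4\left(\frac1{4\varepsilon}+\frac12\right)\leq3/\varepsilon$. Hence
\[\frac Dk\leq b(1-\tau)+b(1+\tau)-2b(1)+2g\leq\frac{3\tau^2}{\varepsilon}+2g,\]
that is, $D/(k\delta\tau)\leq\varepsilon/4+qg/Q$. Dividing the inequality of Proposition \ref{Key} by $k$, we find
\[(q-1)\bigl(B(x)+c'\bigr)\leq q\bigl(B(x')+c-g\bigr)-\frac12\log Q+\left(\frac\varepsilon4+\frac{qg}{Q}\right)(\log Q+2).\]
As $Q\geq4$, we have $\log Q+2\leq Q$. So the terms in $g$ may be dropped, and
\begin{equation}\label{Step}
(q-1)(c'-c)\leq(q-1)\bigl(B(x')-B(x)\bigr)+B(x')+c-\frac12\log Q+\frac\varepsilon4(\log q+2).
\end{equation}

By Proposition \ref{Extremal} and \eqref{Barrier}, the terms on the right satisfy
\begin{align*}
(q-1)\bigl(B(x')-B(x)\bigr)&\leq\frac s2\log q+\frac{\ell\log q}{8\varepsilon},\\
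B(x')+c&\leq\frac12\log\frac1\varepsilon+\frac\ell2+\frac12\log2,\\
-\frac12\log Q&=-\frac12\log q+2\log\frac1\varepsilon+\frac12\log96.
\end{align*}
We have $1/\varepsilon\leq\log q$ and $q\geq e^{135}$, so $\frac{\ell\log q}{8\varepsilon}+\frac\ell2<0.01$. Also $\frac12\log192+\frac\varepsilon2<2.82$. Therefore \eqref{Step} gives
\[(q-1)(c'-c)\leq-\left(\frac{1-s}2-\frac\varepsilon4\right)\log q+\frac52\log\frac1\varepsilon+3.\]
Here $1-s\geq c'\geq\varepsilon$, so the expression in parentheses is at least $c'/4$. By \eqref{Large}, the last two terms add up to at most $\frac{11}2\log\frac1\varepsilon\leq\frac{c'}8\log q$. Thus $c'-c\leq-c'\ell/8$, as required.
\end{proof}

\begin{Thm}\label{Products}
Let $0<\varepsilon\leq1/e$, and let $q_1,\ldots,q_r$ be integers satisfying \eqref{Large}, not necessarily distinct. Let $C_0$ be irreducible and
\[C=C_0\otimes\widehat A_{q_1-1}\otimes\cdots\otimes\widehat A_{q_r-1}.\]
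Then every stable lattice $T$ satisfies
\[h_{T\otimes C}(0)\leq2\varepsilon+\exp\Bigl(-\frac19\sum_{j=1}^r\ell_{q_j}\Bigr).\]
\end{Thm}
\begin{proof}
Take $N=\rk T$. We have $c(C_0)<1$ by Proposition \ref{Extremal}, and $1+\ell/8\geq e^{\ell/9}$ for $0\leq\ell\leq1$. Applying Proposition \ref{Contraction} $r$ times gives
\[c(C)\leq\max\Bigl(\varepsilon,\ \exp\Bigl(-\frac19\sum_j\ell_{q_j}\Bigr)\Bigr).\]
It remains to note that $h_{T\otimes C}(0)\leq c(C)+\varepsilon/4$.
\end{proof}

\section{Cyclotomic Base Change}

\noindent
We turn to rings of cyclotomic integers and prove the main theorems.

Equip $\Z[\zeta_m]$ with the inner product $\Tr(\alpha\bar\beta)$, where $\Tr$ is the trace from $\Q(\zeta_m)$ to $\Q$. Its covolume is the square root of the absolute value of the discriminant. The root discriminant is
\[\rd_m=me^{-R_m},\qquad R_m=\sum_{p\mid m}\ell_p,\]
where $p$ runs over primes. So $\Lambda_m=\rd_m^{-1/2}\Z[\zeta_m]$ has covolume $1$. The following description is well known (see, for instance, \cite{ducas2018}).

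\begin{Lem}\label{Structure}
Let $m_0$ be the product of the primes dividing $m$. Then
\[\Lambda_m^*\cong\Z^{m/m_0}\otimes\bigotimes_{p\mid m}\widehat A_{p-1}.\]
\end{Lem}
\begin{proof}
The lattice $\Z[\zeta_m]$ is the tensor product of the lattices $\Z[\zeta_{p^a}]$ with $p^a\,\|\,m$. The trace of $\zeta_{p^a}^j$ vanishes unless $p^{a-1}\mid j$. Hence $\Z[\zeta_{p^a}]$ is the orthogonal sum of the isometric sublattices $\zeta_{p^a}^j\Z[\zeta_p]$ with $0\leq j<p^{a-1}$, each of which is similar to $\Z[\zeta_p]$. In $\Z[\zeta_p]$, the Gram matrix of the $p$-th roots of unity has diagonal entries $p-1$ and other entries $-1$. This is $p$ times the Gram matrix of the projections of the standard basis of $\R^p$ to the span of $A_{p-1}$, and these projections generate $A_{p-1}^*$. Now normalize the covolumes and take duals.
\end{proof}

\begin{Thm}\label{Main}
There is an absolute constant $\kappa$ with the following property. Let $m\geq1$, and let $\Lambda$ be $\Lambda_m$ or $\Lambda_m^*$. Then every lattice $T$ of rank $n$ satisfies
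\[d(T)\leq\frac{\log\theta(T\otimes\Lambda)}{\varphi(m)}\leq d(T)+\kappa\,\frac{\log(R_m+2)}{R_m+2}\,n.\]
\end{Thm}
\begin{proof}
For any sublattice $S$ of $T$, we have $\theta(T\otimes\Lambda)\geq\theta(S\otimes\Lambda)\geq\covol(S)^{-\varphi(m)}$. This is the lower bound.

Write $R=R_m$. We first prove the upper bound for stable $T$, where it reads
\begin{equation}\label{Stable-Case}
h_{T\otimes\Lambda}(0)\leq\kappa\,\frac{\log(R+2)}{R+2}.
\end{equation}
By \eqref{Duality} and Proposition \ref{Stable}(1), we may assume that $\Lambda=\Lambda_m^*$. This lattice is irreducible by Lemma \ref{Structure}. So Proposition \ref{Extremal} gives $h_{T\otimes\Lambda}(0)<1$, and we may also assume that $R$ exceeds any given absolute constant. Put
\[\varepsilon=\frac{100\log R}{R}.\]
Then $1/R\leq\varepsilon\leq1/e$, and every prime $p\geq e^{R/2}$ satisfies \eqref{Large}. By Mertens's theorem, the smaller primes contribute at most $R/2+O(1)$ to $R$. Apply Theorem \ref{Products}, taking for $q_j$ the primes $p\geq e^{R/2}$ dividing $m$, and for $C_0$ the product of the remaining factors in Lemma \ref{Structure}. We obtain $h_{T\otimes\Lambda}(0)\leq2\varepsilon+O(e^{-R/18})$ with an absolute implied constant. This proves \eqref{Stable-Case}.

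For general $T$, take the filtration in Proposition \ref{Stable}(3), and let $n_i=\rk T_i$. By \eqref{Exact} and \eqref{All-Scales},
\[\frac{\log\theta(T\otimes\Lambda)}{\varphi(m)}\leq\sum_in_i\,h_{T_i\otimes\Lambda}(2\log t_i)\leq\sum_{t_i<1}n_i\log\frac1{t_i}+\sum_in_i\,h_{T_i\otimes\Lambda}(0).\]
The first sum on the right is $-\log\covol(S_j)$, where $j$ is the number of indices with $t_i<1$. So it is at most $d(T)$. The second sum is bounded by means of \eqref{Stable-Case}.
\end{proof}

\begin{Thm}\label{Criterion}
For a sequence of positive integers $m$, the following are equivalent.

(1) $R_m\to\infty$.

(2) $\varphi(m)^{-1}\log\theta(T\otimes\Lambda_m)=d(T)+o(1)\rk T$, uniformly over all lattices $T$.

(3) $\theta(\Lambda_m)=e^{o(\varphi(m))}$.

(4) $\rd_m=o(\varphi(m))$.
\end{Thm}
\begin{proof}
Theorem \ref{Main} shows that (1) implies (2), and (3) is the case $T=\Z$ of (2).

Let $n=\varphi(m)$. The powers of $\zeta_m$ give a basis $b_1,\ldots,b_n$ of $\Lambda_m$ whose members have squared length $\lambda=n/\rd_m$. For a subset $P$ of $\{1,\ldots,n\}$, the mean of $|\sum_{i\in P}\pm b_i|^2$ over all choices of signs is $\lambda|P|$. By Jensen's inequality,
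\begin{equation}\label{Lower}
\theta(\Lambda_m)\geq\sum_P2^{|P|}e^{-\pi\lambda|P|}=\left(1+2e^{-\pi\lambda}\right)^n.
\end{equation}
So (3) forces $\lambda\to\infty$, which is (4). Finally, $\lambda=e^{R_m}\varphi(m)/m\leq e^{R_m}$, so (4) implies (1).
\end{proof}

\begin{Rmk}
Let $n=\varphi(m)$. Reduce the Gaussian distribution proportional to $e^{-\pi|z|^2/y}$ modulo $\Lambda_m$. Its density with respect to the uniform distribution has maximum $\theta_{\Lambda_m^*}(y)$. If $R_m\to\infty$, then Theorem \ref{Main} and \eqref{All-Scales} show that this maximum is $e^{o(n)}\max(1,y^{-n/2})$ for every $y>0$. No lattice of covolume $1$ goes below $\max(1,y^{-n/2})$. Thus $\Lambda_m$, and likewise its dual, has the optimal smoothing threshold on the exponential scale. We do not assert that the flatness factor of \cite{ling2014} tends to $0$.
\end{Rmk}

The uniformity in the rank has an algorithmic consequence. Sublattices of rank $k$ and least covolume can be found in time $k^{O(kn)}$ by Dadush and Micciancio \cite{dadush2013}, and Dadush \cite{dadush2019} finds dense sublattices in time $2^{O(n)}$ with a logarithmic loss in the normalized covolume. For the value $d(T)$ we obtain an approximation scheme.

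\begin{Cor}
For each $\gamma>0$ there is a randomized algorithm which, given a rational lattice $T$ of rank $n$, computes $d(T)$ to within $\gamma n$ with probability at least $2/3$. Its running time is $2^{O_\gamma(n)}$ times a polynomial in the size of the input.
\end{Cor}
\begin{proof}
Fix $m$ with $R_m$ large in terms of $\gamma$. Let $L=T\otimes\Lambda_m^*$, which is similar to a rational lattice, and let $k=n\varphi(m)$ be its rank. By Theorem \ref{Main}, it suffices to compute $\log\theta(L)$ to within $1$. Put $y_j=(1+1/k)^j$. Then $\theta_L(y_j)\leq2$ once $j$ exceeds a polynomial in the size of the input. The ratio $\theta_L(y_{j+1})/\theta_L(y_j)$ is at least $e^{-1/2}$, because $y^{k/2}\theta_L(y)$ is increasing by \eqref{Poisson}. This ratio is the mean of $e^{-\pi y_j|v|^2/k}\in(0,1]$ under the distribution proportional to $e^{-\pi y_j|v|^2}$ on $L$. By \cite{aggarwal2015}, the discrete Gaussian with any parameter can be sampled, with negligible statistical error, in time $2^{k+o(k)}$ times a polynomial. Polynomially many samples determine the product of the ratios to the required accuracy.
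\end{proof}

\begin{Exa}
If $m$ is the product of the primes up to some bound, then $R_m=\log\log m+O(1)$. The error per dimension in Theorem \ref{Main} is then $O(\log\log\log m/\log\log m)$. If $m$ is a prime power, then $R_m\leq\log2$, and \eqref{Lower} shows that $\theta(\Lambda_m)$ is exponential in $\varphi(m)$. For a power of $2$ we simply have $\Lambda_m\cong\Z^{\varphi(m)}$.
\end{Exa}

\section{Counting Cyclotomic Integers}

\noindent
We close by translating the case $T=\Z$ into a statement on lattice points. Let $n=\varphi(m)$, and for $r>0$ define
\[N_m(r)=\#\left\{\alpha\in\Z[\zeta_m]\colon\frac{\Tr(\alpha\bar\alpha)}{n}\leq\frac{r\,\rd_m}{2\pi}\right\}.\]
This is the number of $v\in\Lambda_m$ with $2\pi|v|^2\leq rn$. The ball in question has volume $(er)^{n/2}e^{o(n)}$.

\begin{Thm}\label{Counting}
For fixed $r>0$ and $R_m\to\infty$,
\[\lim\frac{\log N_m(r)}{\varphi(m)}=
\begin{cases}
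\frac12r&\text{if }r\leq1,\\[2pt]
\frac12(1+\log r)&\text{if }r\geq1.
\end{cases}\]
\end{Thm}
\begin{proof}
Note that $n\to\infty$. By Theorem \ref{Main} and \eqref{All-Scales},
\begin{equation}\label{Profile}
\theta_{\Lambda_m}(y)=e^{o(n)}\max(1,y^{-n/2}).
\end{equation}
The upper bound follows from $N_m(r)\leq e^{yrn/2}\theta_{\Lambda_m}(y)$ with $y=\min(1,1/r)$.

For the lower bound, assume first that $r>1$. Fix $1<r_1<r$ and $0<\beta<r-r_1$. Choose $v\in\Lambda_m$ with probability proportional to $e^{-\pi|v|^2/r_1}$, and put $Y=2\pi|v|^2/n$. For fixed $t$ close to $0$, \eqref{Profile} gives
\[\E\,e^{tnY/2}=e^{o(n)}(1-r_1t)^{-n/2}.\]
Markov's inequality, with small $t$ of either sign, shows that $|Y-r_1|\leq\beta$ with probability tending to $1$. Each vector with this property is counted by $N_m(r)$ and has probability at most $e^{-n(1-\beta)/2}r_1^{-n/2}$. So the lower limit is at least $\frac12(1-\beta+\log r_1)$. Let $\beta\to0$ and $r_1\to r$.

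Now assume that $r\leq1$. Write $m=p^am'$, where $p$ is the largest prime factor of $m$ and $p\nmid m'$. Then $p\to\infty$ and $R_{m'}\to\infty$. Let $k=\varphi(p^a)$. We have $\Lambda_m\cong\Lambda_{m'}\otimes\Lambda_{p^a}$, and by the proof of Lemma \ref{Structure}, the second factor has a basis with Gram matrix at most $e^{\ell_p}I$. This gives a bijection $\Lambda_{m'}^k\to\Lambda_m$ that multiplies squared lengths by at most $e^{\ell_p}=1+o(1)$. Fix $r_1>1$ and $0<\beta<r/r_1$. Fill the first $\lfloor\beta k\rfloor$ coordinates with vectors counted by $N_{m'}(r_1)$, and set the others equal to $0$. For large $R_m$, this yields
\[N_m(r)\geq N_{m'}(r_1)^{\lfloor\beta k\rfloor}.\]
By the first case, the lower limit is at least $\frac\beta2(1+\log r_1)$. Let $\beta\to r/r_1$ and $r_1\to1$.
\end{proof}

Our proof uses the tensor decomposition of $T\otimes\Z[\zeta_m]$, so it does not apply to a general ideal of $\Z[\zeta_m]$. We do not know the answer to the following question, even for ideals.

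\begin{Que*}
Let $L$ be a lattice with a $\Z[\zeta_m]$-module structure in which $\zeta_m$ acts by an isometry. Is it true that $\log\theta(L)=d(L)+o(1)\rk L$ as $R_m\to\infty$, uniformly in $L$?
\end{Que*}

\end{document}
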